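\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diam}{diam}

\title[Central extensions of hyperbolic groups have the FFTP]{Central extensions of hyperbolic groups have the falsification by fellow-traveller property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every central extension of a hyperbolic group by a finitely generated abelian group has the falsification by fellow-traveller property (FFTP) for some finite symmetric generating set. For this set the group has finitely many cone types, a regular language of geodesics and a rational growth series. We also show that the fundamental group of a closed geometric $3$-manifold has the FFTP for some generating set exactly when the geometry is neither Nil nor Sol. The main step is the construction of a word metric on the hyperbolic quotient whose geodesics can be chosen to optimise all the central coordinates at once.
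\end{abstract}

\maketitle

\section{Introduction}

\textit{Central extensions of hyperbolic groups} are among the closest relatives of hyperbolic groups. The basic examples are the fundamental groups of unit tangent bundles of closed hyperbolic surfaces, which carry the geometry $\widetilde{\mathrm{SL}}_2(\RR)$. The coarse geometry of these extensions is well understood. Neumann and Reeves \cite{NR} proved that they are defined by bounded cocycles and are biautomatic, and a bounded cocycle makes an extension quasi-isometric to a direct product \cite{Gersten}. These results determine word length only up to a multiplicative error.

Exact information on word length is carried by \textit{cone types}, which record the ways in which a geodesic can be prolonged. Cannon's argument \cite{Cannon} shows that a hyperbolic group has finitely many cone types and a rational growth series. Both properties pass to direct products with abelian groups, for product generating sets. Much less is known when the extension does not split. Shapiro \cite{Shapiro} computed a rational growth series for the unit tangent bundle groups with a particular generating set, and Shapiro and Stein \cite{SS} studied the weaker property of almost convexity for the geometric $3$-manifold groups. To our knowledge, it has remained open whether every central extension of a hyperbolic group has a generating set with rational growth, or one with finitely many cone types.

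The \textit{falsification by fellow-traveller property (FFTP)} of Neumann and Shapiro \cite{NS} implies both. It asks that every non-geodesic path can be shortened while moving it only a bounded distance. It holds, for suitable generating sets, in virtually abelian groups and geometrically finite hyperbolic groups \cite{NS}, in Coxeter groups \cite{Noskov} and in Garside groups \cite{Holt}. Our main result settles the two questions above by establishing the FFTP.

\begin{maintheorem}[Corollary \ref{cor:central}]
Let $E$ be a central extension of a hyperbolic group by a finitely generated abelian group. Then $E$ has a finite symmetric generating set with the FFTP. For this generating set, $E$ has finitely many cone types, a regular language of geodesics and a rational growth series, and it is almost convex.
\end{maintheorem}

The hyperbolic group may have torsion, and it is not assumed to be residually finite. The proof also allows $E$ to invert the coordinates of the kernel, as happens in Seifert fibred spaces. This gives the following classification.

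\begin{maintheorem}[Corollary \ref{cor:manifolds}]
The fundamental group of a closed geometric $3$-manifold has the FFTP for some finite generating set if and only if the geometry is neither Nil nor Sol.
\end{maintheorem}

Let us describe the difficulty. Write $\pi:E\to G$ for the extension, and suppose that the kernel is $\ZZ^n$. Two geodesics of $G$ may run side by side for a long time and enclose a large area. Their lifts then drift apart, so a shortening of a path in $G$ need not lift to a nearby path in $E$.

We control this drift in two steps. First, to each signed coordinate $\lambda\in\{\pm\lambda_1,\dots,\pm\lambda_n\}$ of the kernel we attach a \textit{cost} $f_\lambda:E\times E\to\ZZ$ which satisfies the triangle inequality. The costs are a variant of the maximising sections of \cite{NR}, in which certain long edges are free of charge. A point of $G$ is \textit{$\lambda$-between} two others if the triangle inequality for $f_\lambda$ is an equality there. The free edges let us reconcile the different costs with a single word metric.

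\begin{maintheorem}[Theorem \ref{thm:common}]
Suppose that $G$ is non-elementary and has no non-trivial finite normal subgroup. The costs and a finite symmetric generating set $S$ of $G$ can be chosen so that, for all $g\neq h$ and all signs $\varepsilon_1,\dots,\varepsilon_n$, the first step of some $S$-geodesic from $g$ to $h$ ends at a point which is $\varepsilon_j\lambda_j$-between $g$ and $h$ for every $j$.
\end{maintheorem}

Second, we generate $E$ by all the lifts of elements of $S$ whose costs lie below a threshold. We compute the resulting word metric exactly, and prove the FFTP at the same time (Theorem \ref{thm:fftp}).

Section \ref{sec:background} recalls the FFTP and the facts about hyperbolic groups that we use. Section \ref{sec:costs} constructs the costs and the set $S$. Section \ref{sec:fftp} defines the generating set of $E$ and proves the main results.

\section{Background and preliminary notions}\label{sec:background}

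\subsection{Cone types and the FFTP}
Let $\Sigma$ be a finite symmetric generating set of a group $E$, with word length $|\cdot|_\Sigma$ and word metric $d_\Sigma$. The \textit{cone type} of $x\in E$ is the set of $y$ with $|xy|_\Sigma=|x|_\Sigma+|y|_\Sigma$. The \textit{growth series} is $\sum_{x\in E}\zeta^{|x|_\Sigma}$. We extend a finite path $\gamma$ to all non-negative integer times by letting it rest at its endpoint.

\begin{definition}
Paths $\gamma,\gamma'$ \textit{$K$-fellow travel} if $d_\Sigma(\gamma(i),\gamma'(i))\le K$ for all $i$. The pair $(E,\Sigma)$ has the \textit{FFTP} if, for some $K$, every non-geodesic path $K$-fellow travels with a shorter path that has the same endpoints.
\end{definition}

\begin{theorem}[\cite{NS,Elder}; see also \cite{Antolin}]\label{thm:known}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $(E,\Sigma)$ has the FFTP, then it has finitely many cone types, a regular language of geodesics and a rational growth series. Moreover, it is almost convex and its Dehn function is at most quadratic.
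\item Hyperbolic groups and finitely generated virtually abelian groups have the FFTP for some finite generating set.
\end{enumerate}
\end{theorem}

\subsection{Extensions}\label{subsec:setting}
Until Subsection \ref{subsec:consequences}, we fix an extension
\[
1\longrightarrow A\longrightarrow E\overset{\pi}{\longrightarrow}G\longrightarrow 1
\]
with the following properties.
\begin{itemize}
\item $G$ is a non-elementary hyperbolic group with no non-trivial finite normal subgroup.
\item $A=\ZZ^n$ with $n\geq1$, and $E$ acts on $A$ by diagonal matrices with entries $\pm1$.
\end{itemize}
We write $A$ multiplicatively. Let $\lambda_1,\dots,\lambda_n:A\to\ZZ$ be the coordinates, and set
\[
\Lambda_j=\{\pm\lambda_1,\dots,\pm\lambda_j\},\qquad \Lambda=\Lambda_n,\qquad \|a\|=\max_{\lambda\in\Lambda}\lambda(a).
\]
The group $E$ acts on $\Lambda$ by $(e\lambda)(a)=\lambda(e^{-1}ae)$. This action preserves each pair $\{\pm\lambda_j\}$.

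Fix a finite generating set $X$ of $G$ and a lift to $E$ of each letter. Inverse letters receive the inverse lifts, so every word $w$ has a value $\overline w\in E$. We write $d$ and $|\cdot|$ for the metric and length in $\Cay(G,X)$. Geodesics are taken in this graph unless stated otherwise.

The group $G$ satisfies a linear isoperimetric inequality, and conjugation preserves $\|\cdot\|$. Hence there is $C_0$ such that
\begin{equation}\label{eq:area}
\|\overline w\|\le C_0\cdot\mathrm{length}(w)\qquad\text{whenever }\pi(\overline w)=1.
\end{equation}

\subsection{Hyperbolic geometry}
The group $G$ contains a malnormal quasi-convex free subgroup $H=F(u_0,u_0')$ of rank two. Indeed, it contains a hyperbolically embedded free subgroup of rank two \cite[Theorem 6.14]{DGO}. Such a subgroup is quasi-convex \cite{Sisto} and almost malnormal \cite[Proposition 4.33]{DGO}. Being torsion-free, it is malnormal. Consequently, for each $r$, the $r$-neighbourhoods of distinct left cosets of $H$ intersect in sets of uniformly bounded diameter.

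A \textit{positive word} is a word in $u_0,u_0'$ without inverses. A \textit{positive path} is the sequence of points $gw'$, where $g\in G$ and $w'$ runs over the prefixes of a positive word. Positive paths are uniform quasi-geodesics.

For every geodesic segment $I$, fix a closest point projection $\pr_I:G\to I$, and put $d_I(P,Q)=\diam\pr_I(P\cup Q)$. The \textit{shadow} on $I$ of a path from $g$ to $h$ is the subsegment of $I$ between $\pr_I(g)$ and $\pr_I(h)$. An edge path is a \textit{$2$-quasi-geodesic} if the length of each subpath is at most twice the distance between its endpoints.

\begin{lemma}\label{lem:hyp}
There is an integer $\kappa\geq1$ such that the following hold for all geodesic segments $I,J$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} Let $p$ be a $2$-quasi-geodesic. If its shadow on $I$ has length at least $\kappa$, or if an endpoint of $p$ lies on $I$, then the shadow lies in the $\kappa$-neighbourhood of $p$.
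\item\label{H2} The shadow of $I$ on $J$ and the shadow of $J$ on $I$ have lengths which differ by at most $\kappa$.
\item\label{H3} If $\pr_I(J)$ and $\pr_J(I)$ have diameter at most $\eta$, then every $g\in G$ satisfies $\min\{d_I(g,J),d_J(g,I)\}\le\eta+\kappa$.
\item\label{H4} Suppose that a geodesic or a positive path has both endpoints within $r$ of $I$. Then each of its vertices at distance at least $r+\kappa$ from both endpoints lies within $\kappa$ of $I$.
\item\label{H5} The word metric of $H$ and the restriction of $d$ to $H$ are $\kappa$-bi-Lipschitz equivalent.
\end{enumerate}
\end{lemma}

These are standard consequences of quasi-convexity, thinness of quadrilaterals and the Morse lemma; see \cite[Chapters III.H and III.$\Gamma$]{BH}. Property \ref{H3} is the form of the Behrstock inequality \cite{Behrstock} that holds in hyperbolic spaces.

\section{Costs and their common geodesics}\label{sec:costs}

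\subsection{Shortcuts}
We begin by adding long edges to the Cayley graph. They satisfy a small cancellation condition, in the spirit of \cite{Olshanskii}.

Let $T$ be a finite family of elements of $G$, with a chosen geodesic $[1,t]$ for each $t\in T$. A \textit{$T$-edge} is a pair $(g,t)\in G\times T$. It joins $g$ to its \textit{head} $gt$, and may be crossed in either direction. Its \textit{segment} is $g[1,t]$.

\begin{definition}
The family $T$ is a \textit{system of shortcuts with constant $\eta\ge100\kappa$} if
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $|t|\ge100\eta$ for every $t\in T$;
\item\label{S2} $\diam\pr_I(J)\le\eta$ whenever $I,J$ are the segments of distinct $T$-edges.
\end{enumerate}
We write $\Delta(T)=\max_{t\in T}|t|$.
\end{definition}

\begin{lemma}\label{lem:exist}
Let $u,u'$ be non-commuting positive words and let $o_1,\dots,o_r\in G$. There are distinct positive words $w_1,\dots,w_r$ of equal length, each a concatenation of copies of $u$ and $u'$, such that the elements $t_i=o_iw_i$ form a system of shortcuts. Its constant $\eta$ can be taken arbitrarily large.
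\end{lemma}

The \textit{core} of the edge $(g,t_i)$ is the positive path labelled $w_i$ from $go_i$ to the head. The core and the segment are at Hausdorff distance at most some $\rho$, which depends on the $o_i$ but not on the $w_i$.

\begin{proof}
The blocks $uu'$ and $u'u$ are distinct and have the same length $\ell$. Let $D$ be a large multiple of $\ell$, and put $\epsilon=1/(400\kappa^2)$. Form $r$ words of length $D$ by choosing each block independently and uniformly from these two.

Order all positions in the list of words, and fix two of them. Suppose that the subwords of length $\lceil\epsilon D\rceil$ starting there agree. Then each block contained in the later occurrence is determined by the letters preceding that block in the list. So this event has probability at most $2^{2-\epsilon D/\ell}$. There are at most $(rD)^2$ pairs of positions. For large $D$ we can therefore choose $w_1,\dots,w_r$ so that no word of length at least $\epsilon D$ occurs at two different positions.

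Put $\eta=D/(200\kappa)$. For large $D$, condition \ref{S1} follows from \ref{H5}. Suppose that the segments $I,J$ of two $T$-edges satisfy $\diam\pr_I(J)>\eta$. By \ref{H1}, a subsegment of $I$ of length $\eta$ lies within $\kappa$ of $J$. Hence the first core contains two points at distance at least $\eta-2\rho$, each within $\rho'=2\rho+\kappa$ of the second core.

For large $D$ this forces the two cores to lie in the same coset of $H$. By \ref{H5}, they then share a subpath of the Cayley tree of that coset, of length at least
\[
(\eta-2\rho)/\kappa-2\kappa\rho'\ \ge\ \epsilon D.
\]
Both cores are positive, so they cross this subpath in the same direction. By the choice of the words, they have the same label $w_i$ and the same initial point. The two edges thus coincide, which proves \ref{S2}.
\end{proof}

Fix a system of shortcuts $T$ with constant $\eta$. We consider paths $p$ made of $X$-edges and $T$-edges, and write $|p|_X$ for the number of $X$-edges.

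\begin{definition}
A path is \textit{taut} if it never crosses a $T$-edge and immediately crosses it back, and if every subpath $p$ with at most one $T$-edge satisfies $|p|_X\le2d(g,h)$, where $g,h$ are the endpoints of $p$.
\end{definition}

A taut path has the form $p_0e_1p_1\cdots e_rp_r$. Here the $e_i$ are $T$-edges, and the \textit{$X$-pieces} $p_i$ are $2$-quasi-geodesics, possibly of length zero.

\begin{lemma}\label{lem:taut}
In a taut path from $g$ to $h$, every $T$-edge has a shadow of length at least $20\eta$ on any geodesic $[g,h]$. There are only finitely many taut paths from $g$ to $h$, and every closed taut path is trivial.
\end{lemma}

\begin{proof}
Let $p_i$ run from $g_i$ to $h_i$, so that $g_0=g$ and $h_r=h$. Parametrise the segment $I_i$ of $e_i$ by $[0,L]$, from $h_{i-1}$ to $g_i$. Let $\alpha$ and $\beta$ be the parameters of the projections of $g_{i-1}$ and $h_i$ to $I_i$.

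Take integers $\alpha'\in[0,\alpha]$ and $\beta'\in[\beta,L]$. By \ref{H1}, the piece $p_{i-1}$ has a vertex within $\kappa$ of $I_i(\alpha')$, and $p_i$ has a vertex within $\kappa$ of $I_i(\beta')$. Tautness of the subpath between these vertices gives
\[
\alpha'+L-\beta'-2\kappa\le2|\beta'-\alpha'|+4\kappa.
\]
If $\beta\le\alpha$, taking $\alpha'=\beta'=\alpha$ gives $L\le6\kappa$, contrary to \ref{S1}. So $\beta>\alpha$, and taking $\alpha'=\alpha$, $\beta'=\beta$ gives
\begin{equation}\label{eq:local}
d_{I_i}(g_{i-1},h_i)=\beta-\alpha\ge L/3-2\kappa\ge33\eta.
\end{equation}

Consecutive $T$-edges are distinct. Indeed, if $e_{i+1}$ were $e_i$ crossed backwards, then $p_i$ would be closed, hence trivial, which tautness forbids. If $e_{i+1}$ were $e_i$ crossed in the same direction, then $\beta=0$.

We show by induction that $d_{I_i}(g,g_{i-1})\le2\eta$. This is clear for $i=1$. If it holds for some $i<r$, then $d_{I_i}(g,I_{i+1})\ge31\eta$ by \eqref{eq:local}, because $h_i\in I_{i+1}$. By \ref{S2} and \ref{H3}, we get $d_{I_{i+1}}(g,I_i)\le2\eta$. As $g_i\in I_i$, the induction continues.

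Symmetrically, $d_{I_i}(h_i,h)\le2\eta$. Hence $d_{I_i}(g,h)\ge29\eta$, and the first assertion follows from \ref{H2}.

In particular, a closed taut path has no $T$-edge, so it is trivial. Subpaths of taut paths are taut, so taut paths are embedded. By \ref{H1}, the endpoints of all the pieces lie within $\Delta(T)+\kappa$ of $[g,h]$. Hence all taut paths from $g$ to $h$ lie in one finite subgraph, and there are finitely many of them.
\end{proof}

\subsection{The cost of a coordinate}
Fix an index $j$ and a system of shortcuts $T$, and choose a lift to $E$ of each $t\in T$. Every path $p$ now has a value $\overline p\in E$, read from its label.

By \eqref{eq:area}, there is an integer $C_1\geq1$ such that $\|\overline p\|\le C_1(|p|_X+1)$ for every closed path with at most two $T$-edges. Put $C=3C_1$.

\begin{definition}\label{def:cost}
Let $\lambda=\pm\lambda_j$ and $x,y\in E$. The \textit{price} of a path $p$ from $\pi(x)$ to $\pi(y)$ is
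\[
C|p|_X+\lambda(a),\qquad\text{where } y=a\,x\,\overline p,\quad a\in A.
\]
The \textit{cost} $f_\lambda(x,y)$ is the infimum of these prices. A path which attains it is \textit{optimal}.
\end{definition}

\begin{lemma}\label{lem:cost}
Let $p,p'$ be paths with the same endpoints, each with at most one $T$-edge, and suppose that $|p|_X>2|p'|_X$. Then replacing a subpath $p$ by $p'$ strictly lowers the price. The cost is an integer, attained by a taut path. Moreover, for $x,y,z,e\in E$ and $a,b\in A$:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $f_\lambda(x,x)=0$ and $f_\lambda(x,z)\le f_\lambda(x,y)+f_\lambda(y,z)$;
\item\label{C2} $f_\lambda(ax,by)=f_\lambda(x,y)+\lambda(b)-\lambda(a)$;
\item\label{C3} $f_{e\lambda}(ex,ey)=f_\lambda(x,y)$ and $f_\lambda(y,x)=f_{-\lambda}(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The replacement lowers the price by at least
\[
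3C_1(|p|_X-|p'|_X)-C_1(|p|_X+|p'|_X+1)=C_1(2|p|_X-4|p'|_X-1)>0.
\]
Deleting a backtrack along a $T$-edge leaves the price unchanged. So a path which is not taut can be replaced by one with fewer edges and no greater price. The infimum can therefore be taken over taut paths, of which there are finitely many by Lemma \ref{lem:taut}. The same lemma gives $f_\lambda(x,x)=0$. Property \ref{C2} is immediate from the definition, and the others follow by concatenating, translating and reversing paths.
\end{proof}

\begin{definition}
Let $g,v,h\in G$ have lifts $x,y,z$. The \textit{defect} is
\[
\delta_\lambda(g,v,h)=f_\lambda(x,y)+f_\lambda(y,z)-f_\lambda(x,z)\ge0.
\]
By \ref{C2}, it does not depend on the lifts. We say that $v$ is \textit{$\lambda$-between} $g$ and $h$ if the defect is zero.
\end{definition}

\begin{lemma}\label{lem:between}
Let $\lambda=\pm\lambda_j$ and $g,h\in G$.
\begin{enumerate}[label=(\roman*)]
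\item Every vertex of an optimal path from $g$ to $h$ is $\lambda$-between $g$ and $h$.
\item If $v$ is $\lambda$-between $g$ and $h$, then so is $vt$ for every $t\in T$.
\item If both endpoints of a $T$-edge lie within $\kappa$ of a geodesic $[g,h]$, then both are $\lambda$-between $g$ and $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), cut the path at the vertex. For (ii), let $\tilde t$ be the lift of $t$. Both $f_\lambda(y,y\tilde t)$ and $f_\lambda(y\tilde t,y)$ are at most $0$. By the triangle inequality, replacing $y$ by $y\tilde t$ does not increase the defect.

For (iii), let $e$ be the edge and $I$ its segment. We show that an optimal taut path from $g$ to $h$ crosses $e$. Suppose that it does not. All shadows below are on $[g,h]$.

The shadow $J$ of $e$ has length at least $99\eta$. Let $e'$ be a $T$-edge of the path, with segment $I'$ and shadow $J'$. By \ref{H1}, each point of $J\cap J'$ lies within $\kappa$ of both $I$ and $I'$, hence within $3\kappa$ of $\pr_I(I')$. By \ref{S2}, the length of $J\cap J'$ is at most $\eta+6\kappa\le2\eta$. But $J'$ has length at least $20\eta$. So $J'$ misses the segment $J_0$ obtained from $J$ by removing $\lfloor3\eta\rfloor$ from each end.

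It follows that the shadow of some $X$-piece contains $J_0$. By \ref{H1}, this piece has a subpath $p$ whose endpoints are within $\kappa$ of the two ends of $J_0$. Thus $|p|_X\ge92\eta$. The same endpoints are joined by a path $p'$ whose only $T$-edge is $e$ and which has $|p'|_X\le2(3\eta+2\kappa)\le7\eta$. By Lemma \ref{lem:cost}, this contradicts optimality.
\end{proof}

\subsection{Reconciling the coordinates}
We choose a system of shortcuts $T_j$ for each coordinate in turn, and define $f_{\pm\lambda_j}$ using $T_j$. The cores of each new system will be concatenations of edges of all the earlier systems. One extra system $T_{n+1}$ is reserved for the word metric.

\begin{proposition}\label{prop:induction}
There are systems of shortcuts $T_1,\dots,T_{n+1}$, with constants $\eta_1,\dots,\eta_{n+1}$, and numbers $R_0,\dots,R_n$ such that the following hold for $0\le j\le n$ and every geodesic $[g,h]$.
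\begin{enumerate}[label=(\roman*)]
\item For every vertex $p\in[g,h]$ and all signs $\varepsilon_1,\dots,\varepsilon_j$, some point within $R_j$ of $p$ is $\varepsilon_l\lambda_l$-between $g$ and $h$ for all $l\le j$.
\item If $d(q,v)\le R_j+\kappa$, there is $t\in T_{j+1}$ with the following property: whenever $\lambda\in\Lambda_j$ and $v$ is $\lambda$-between $g$ and $h$, so is $qt$.
\item If a $T_{j+1}$-edge has a shadow of length at least $20\eta_{j+1}$ on $[g,h]$, then its head is $\lambda$-between $g$ and $h$ for all $\lambda\in\Lambda_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We also arrange that each $T_j$ contains two non-commuting positive words $u_j,u_j'$, which are concatenations of copies of $u_{j-1},u_{j-1}'$. For $j=0$, assertion (i) holds with $R_0=0$. Suppose that $T_1,\dots,T_j$ have been constructed and that (i) holds for $j$.

\smallskip\noindent\textit{Construction of $T_{j+1}$.}
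List the elements $o_1,\dots,o_r$ of the ball of radius $R_j+\kappa$, with the identity listed twice as $o_1=o_2=1$. Apply Lemma \ref{lem:exist} to this list and to $u_j,u_j'$. This gives $T_{j+1}=\{o_iw_i\}$, with a constant $\eta_{j+1}$ that we take large enough for the proof of (iii) below. Put $u_{j+1}=w_1$ and $u'_{j+1}=w_2$. These are distinct positive words of equal length, so they do not commute.

For each $1\le l\le j$, a concatenation of copies of $u_j,u_j'$ is a product of elements of $T_l$. By Lemma \ref{lem:between}(ii), we obtain:
\begin{itemize}
\item[$(*)$] right multiplication by such a concatenation preserves the property of being $\lambda$-between $g$ and $h$, for every $\lambda\in\Lambda_j$.
\end{itemize}

\smallskip\noindent\textit{Proof of (ii).}
Write $q^{-1}v=o_i$ and take $t=o_iw_i$. Then $qt=vw_i$, and $(*)$ applies.

\smallskip\noindent\textit{Proof of (iii).}
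By \ref{H1}, the core of the edge has two vertices within $\rho+\kappa$ of $[g,h]$ which are at least $20\eta_{j+1}-2\rho-2\kappa$ apart. Apply \ref{H4} to the positive path between them. If $\eta_{j+1}$ is large in terms of $\rho$, $\kappa$ and the lengths of $u_j,u_j'$, then the core contains a whole factor $u_j$ or $u_j'$ of its label with all vertices within $\kappa$ of $[g,h]$.

Let $v$ be the initial vertex of this factor. For each $1\le l\le j$, the factor begins with $u_l$ or $u_l'$. So $v$ is an endpoint of a $T_l$-edge to which Lemma \ref{lem:between}(iii) applies. Thus $v$ is $\lambda$-between $g$ and $h$ for all $\lambda\in\Lambda_j$. By $(*)$, so is the head.

\smallskip\noindent\textit{Proof of (i) for $j+1$, when $j<n$.}
Put $R_{j+1}=\Delta(T_{j+1})+2\kappa$. Take a taut path from $g$ to $h$ which is optimal for $\varepsilon_{j+1}\lambda_{j+1}$. The shadows of its $X$-pieces and its $T_{j+1}$-edges cover $[g,h]$.
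\begin{enumerate}[label=Case \arabic*:,leftmargin=*]
\item The point $p$ is within $\kappa$ of the shadow of one of these $T_{j+1}$-edges. The head of that edge is within $R_{j+1}$ of $p$. It has the required properties by Lemma \ref{lem:between}(i), Lemma \ref{lem:taut} and (iii).
\item Otherwise, $p$ lies in the shadow of an $X$-piece. Either this shadow has length at least $\kappa$, or the piece has $g$ or $h$ as an endpoint. By \ref{H1}, the path has a vertex $q$ within $\kappa$ of $p$. Take $v$ from (i) for $j$, and then $t$ from (ii). The point $qt$ is $\varepsilon_l\lambda_l$-between $g$ and $h$ for $l\le j$. The same holds for $l=j+1$ by Lemma \ref{lem:between}(i) and (ii). Finally, $d(p,qt)\le R_{j+1}$.\qedhere
\end{enumerate}
\end{proof}

The costs $f_\lambda$, for $\lambda\in\Lambda$, are now fixed.

\subsection{The generating set $S$}
Write $T=T_{n+1}$ and $N=2\Delta(T)+4\kappa$. Define
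\[
S=\{\,t^{-1}gt' \mid t,t'\in T\cup\{1\},\ |g|\le N\,\}.
\]
This is a finite symmetric generating set of $G$, and it contains $1$.

\begin{theorem}\label{thm:common}
Let $g\ne h$ in $G$, and let $\varepsilon_1,\dots,\varepsilon_n$ be signs. There is $v\in G$ with $d_S(g,v)=1$ and $d_S(v,h)=d_S(g,h)-1$ which is $\varepsilon_j\lambda_j$-between $g$ and $h$ for every $j$.
\end{theorem}

\begin{proof}
Consider expressions
\[
g^{-1}h=\prod_{i=1}^r t_i^{-1}g_it_i',\qquad t_i,t_i'\in T\cup\{1\},\quad g_i\in G.
\]
The \textit{weight} of such an expression is $\sum_i\omega(g_i)$, where $\omega(g_i)=\max\{1,\lceil|g_i|/N\rceil\}$. Each factor is a product of $\omega(g_i)$ elements of $S$, and each word in $S$ is such an expression. So the least weight is $d_S(g,h)$.

Among expressions of least weight, choose one which minimises $r$ plus the number of non-trivial letters $t_i,t_i'$. Spell each $g_i$ by a geodesic word. This gives a path from $g$ to $h$, and we claim that it is taut.

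If $t_i'=t_{i+1}$, then two factors can be merged without increasing the weight. So $t_i'\neq t_{i+1}$ for all $i<r$. Thus each junction between factors contains a $T$-edge and no backtrack, and every $X$-piece is geodesic. A backtrack inside a factor would make that factor trivial, and it could be deleted.

Suppose that a subpath with exactly one $T$-edge violates tautness. By symmetry, assume that this edge is labelled $t_i'$. There are two possibilities.
\begin{itemize}
\item If $i=r$ or $t_{i+1}\ne1$, then $|g_it_i'|\le|g_i|$. We can absorb $t_i'$ into $g_i$.
\item If $i<r$ and $t_{i+1}=1$, then $|g_it_i'g_{i+1}|\le|g_i|+|g_{i+1}|$. We can merge the two factors.
\end{itemize}
Neither change increases the weight, so both contradict the choice of the expression. This proves the claim.

\begin{enumerate}[label=Case \arabic*:,leftmargin=*]
\item $|g_1|\le N$. Put $v=gt_1^{-1}g_1t_1'$. The conditions on $d_S$ hold. If $r=1$, then $v=h$ and we are done. Otherwise one of $t_1',t_2$ is non-trivial, so $v$ is the head of a $T$-edge of the path. By Lemma \ref{lem:taut} and Proposition \ref{prop:induction}(iii), it is $\lambda$-between $g$ and $h$ for every $\lambda\in\Lambda$.

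\item $|g_1|>N$. Split the geodesic word for $g_1$ as $g_1=g'g''$, with $|g'|=\min\{N,\lceil|g_1|/2\rceil\}$. Both parts have length at least $N/2=\Delta(T)+2\kappa$, and $\omega(g'')=\omega(g_1)-1$.

Put $q=gt_1^{-1}g'$. By Lemma \ref{lem:taut} and \ref{H1}, the endpoints of the piece labelled $g_1$ lie within $\Delta(T)+\kappa$ of $[g,h]$. By \ref{H4}, the point $q$ lies within $\kappa$ of a vertex of $[g,h]$. Parts (i) and (ii) of Proposition \ref{prop:induction} give $t\in T$ such that $v=qt$ is $\varepsilon_j\lambda_j$-between $g$ and $h$ for every $j$.

Now $g^{-1}v=t_1^{-1}g't$ belongs to $S$, and the expression
\[
v^{-1}h=(t^{-1}g''t_1')\prod_{i=2}^r t_i^{-1}g_it_i'
\]
has weight $d_S(g,h)-1$.\qedhere
\end{enumerate}
\end{proof}

\section{The FFTP for central extensions}\label{sec:fftp}

Theorem \ref{thm:common} removes the defect for only one sign of each coordinate at each step. We will see that this suffices, because a generator which is nearly extremal for one sign has room to spare for the other.

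\subsection{The generating set $\Sigma$}
By \ref{C2} and \ref{C3}, the number
\[
c=\max\{f_\lambda(x,y)+f_{-\lambda}(x,y) \mid \lambda\in\Lambda,\ \pi(x^{-1}y)\in S\}
\]
is finite. Properties \ref{C1} and \ref{C3} give
\begin{equation}\label{eq:defect}
\delta_\lambda(g,v,h)\le c\qquad\text{whenever }d_S(g,v)\le1.
\end{equation}

Fix an integer $M\ge\max\{1,4c\}$. A \textit{step} is a pair $(x,y)$ in $E$ with $\pi(x^{-1}y)\in S$. It is \textit{vertical} if $\pi(x)=\pi(y)$, and \textit{horizontal} otherwise. Its \textit{allowance} $M(x,y)$ is $2M$ if it is vertical and $M$ if it is horizontal. Its \textit{$\lambda$-slack} is
\[
\sigma_\lambda(x,y)=M(x,y)-f_\lambda(x,y).
\]
Every step satisfies
\begin{equation}\label{eq:room}
\sigma_\lambda(x,y)+\sigma_{-\lambda}(x,y)\ge2M-c\ge M.
\end{equation}

\begin{definition}
Let $\Sigma$ be the set of $s\in E\setminus\{1\}$ such that $\pi(s)\in S$ and $\sigma_\lambda(1,s)\ge0$ for all $\lambda\in\Lambda$.
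\end{definition}

By \ref{C3}, the set $\Sigma$ is symmetric, and a step $(x,y)$ has $x^{-1}y\in\Sigma\cup\{1\}$ exactly when all its slacks are non-negative. By \ref{C2} and \eqref{eq:room}, the elements of $\Sigma\cup\{1\}$ above a given element of $S$ form a finite non-empty box. Above $1$, this box is $\{a\in A\mid\|a\|\le2M\}$. So $\Sigma$ is a finite generating set of $E$. We also have
\begin{equation}\label{eq:lip}
f_\lambda(x,y)\le2M\,d_\Sigma(x,y).
\end{equation}

The next lemma corrects a sequence of steps to a path in $\Cay(E,\Sigma)$.

\begin{lemma}\label{lem:lift}
Let $z_0,\dots,z_m\in E$ be such that consecutive pairs are steps, and let $B\ge0$ be an integer. Suppose that, for every $\lambda\in\Lambda$,
\begin{enumerate}[label=(\alph*)]
\item the sum of the $\lambda$-slacks of all the steps is non-negative;
\item the sum of the $\lambda$-slacks over any interval of steps is at least $-B$.
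\end{enumerate}
Then there are $a_i\in A$, with $a_0=a_m=1$ and $\|a_i\|\le B$, such that all slacks of the sequence $a_0z_0,\dots,a_mz_m$ are non-negative.
\end{lemma}

\begin{proof}
The coordinates can be treated separately. Fix $\lambda=\lambda_j$. By \ref{C2}, we need integers $\alpha_i=\lambda(a_i)$ with $\alpha_0=\alpha_m=0$, $|\alpha_i|\le B$ and
\[
\alpha_i-\alpha_{i-1}\le\sigma_\lambda(z_{i-1},z_i),\qquad \alpha_{i-1}-\alpha_i\le\sigma_{-\lambda}(z_{i-1},z_i).
\]
Form a weighted directed graph on $\{0,\dots,m\}$, with $0$ and $m$ identified to a root. Give the edge $i-1\to i$ the weight $\sigma_\lambda(z_{i-1},z_i)$, and the edge $i\to i-1$ the weight $\sigma_{-\lambda}(z_{i-1},z_i)$. Add edges of weight $B$ in both directions between the root and every other vertex.

Every simple directed cycle has non-negative weight. For a cycle which uses an added edge, this follows from (b). Any other simple cycle either goes back and forth over one step, and \eqref{eq:room} applies, or runs once through all the steps, and (a) applies.

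So we may let $\alpha_i$ be the least weight of a directed path from the root to $i$. These integers satisfy all the constraints.
\end{proof}

\subsection{The FFTP}
For $x\in E$, put $F(x)=\max_{\lambda\in\Lambda}f_\lambda(1,x)$ and
\[
\mu(x)=\max\left\{|\pi(x)|_S,\ \left\lceil\frac{F(x)+M|\pi(x)|_S}{2M}\right\rceil\right\}.
\]
The function $F$ is subadditive by \ref{C1} and \ref{C3}, hence so is $\mu$. Moreover, $\mu(1)=0$ and $\mu\le1$ on $\Sigma$. It follows that
\begin{equation}\label{eq:mu}
\mu(x)\le|x|_\Sigma\qquad\text{and}\qquad|\mu(xs)-\mu(x)|\le1\quad\text{for }s\in\Sigma.
\end{equation}

\begin{proposition}\label{prop:shorten}
There is $K$ such that every path in $\Cay(E,\Sigma)$ from $1$ to $x$ of length at most $\mu(x)+2$ is $K$-fellow travelled by a path from $1$ to $x$ of length $\mu(x)$.
\end{proposition}

\begin{proof}
Let $\gamma=(x_0,\dots,x_{m'})$ be the path, and let $k'$ be its number of horizontal steps. Put $m=\mu(x)$ and $k=|\pi(x)|_S$. Then $m\le m'\le m+2$ and $k\le k'$. If $m=0$, then $x=1$ and the constant path will do. Assume that $m\geq1$.

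The new path will have $k$ horizontal and $m-k$ vertical steps, so its total allowance will be $2Mm-Mk$. Define
\[
b_\lambda=2Mm-Mk-f_\lambda(1,x).
\]
This is non-negative by the definition of $\mu$.

\smallskip\noindent\textit{Step 1: two estimates for $\gamma$.}
The total allowance of $\gamma$ is $2Mm'-Mk'$. By the triangle inequality,
\begin{equation}\label{eq:total}
0\le\sum_{i=1}^{m'}\sigma_\lambda(x_{i-1},x_i)\le2Mm'-Mk'-f_\lambda(1,x)\le b_\lambda+4M-M(k'-k).
\end{equation}
If $m=k$, then $k'\le k+2$. If $m>k$, then $b_\lambda<2M$ for some $\lambda$, and \eqref{eq:total} gives $k'\le k+5$. So in both cases $k'\le k+5$.

\smallskip\noindent\textit{Step 2: choosing the signs.}
For $1\le l\le k$, let $\sigma_\lambda(l)$ be the $\lambda$-slack of the $l$-th horizontal step of $\gamma$. For each $l$ and $j$ we select one of $\pm\lambda_j$. We call $l$ \textit{idle for $\lambda$} if $\lambda$ is not selected at $l$, and we let $N_\lambda$ be the number of such indices. We claim that the selection can be made so that, for every $\lambda\in\Lambda$,
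\begin{enumerate}[label=(\Roman*)]
\item\label{I} $cN_\lambda\le b_\lambda$;
\item\label{II} all but at most $16$ of the indices idle for $\lambda$ satisfy $\sigma_\lambda(l)\ge M/2$.
\end{enumerate}
Fix $j$.
\begin{enumerate}[label=Case \arabic*:,leftmargin=*]
\item Both $b_{\lambda_j}$ and $b_{-\lambda_j}$ are at least $4M$. At each $l$, select the sign with the smaller slack. By \eqref{eq:room}, property \ref{II} holds with no exceptions. For $\lambda=\pm\lambda_j$, estimate \eqref{eq:total} then gives
\[
N_\lambda M/2\le b_\lambda+4M\le2b_\lambda.
\]
Since $c\le M/4$, this proves \ref{I}.

\item Otherwise, take $\lambda\in\{\pm\lambda_j\}$ with $b_\lambda\le b_{-\lambda}$, and select it at every $l$. Then $N_\lambda=0$ and $N_{-\lambda}=k$.

Lifting an $S$-geodesic shows that $f_\lambda(1,x)+f_{-\lambda}(1,x)\le ck$. Hence
\[
2b_{-\lambda}\ge b_\lambda+b_{-\lambda}\ge2Mk-ck\ge2ck,
\]
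which proves \ref{I}. By \eqref{eq:total}, the total $\lambda$-slack of $\gamma$ is less than $8M$. So $\sigma_\lambda(l)\ge M/2$ for at most $16$ indices. At every other index, \eqref{eq:room} gives $\sigma_{-\lambda}(l)\ge M/2$. This proves \ref{II}.
\end{enumerate}

\smallskip\noindent\textit{Step 3: a sequence close to $\gamma$.}
Apply Theorem \ref{thm:common} repeatedly to build an $S$-geodesic $1=v_0,\dots,v_k=\pi(x)$, such that $v_l$ is $\lambda$-between $v_{l-1}$ and $\pi(x)$ for every $\lambda$ selected at $l$.

The horizontal steps of $\gamma$ project to a path $y_0,\dots,y_{k'}$ with the same endpoints and with $k'\le k+5$. As $\Cay(G,S)$ is hyperbolic, there is a constant $K_1$, independent of $\gamma$, with $d_S(y_l,v_l)\le K_1$ for all $l\le k$.

Take the list of steps of $\gamma$ and delete the last $k'-k$ horizontal ones. Then delete at most two vertical entries, or append at most five, so that exactly $m-k$ vertical entries remain. The resulting list has $m$ entries. Let $l(i)$ be the number of horizontal entries among the first $i$.

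If the $i$-th entry comes from $\gamma$, let $x_{\phi(i)}$ be the endpoint of that step. Put $\phi(0)=0$, and put $\phi(i)=m'$ for appended entries. At most seven steps were deleted, and $|\phi(i)-i|\le7$. Also, $\pi(x_{\phi(i)})$ is within $K_1+5$ of $v_{l(i)}$ in the metric $d_S$.

Every element of $S$ lifts to $\Sigma\cup\{1\}$. So we can choose lifts $z_i$ of $v_{l(i)}$ with
\[
z_0=1,\qquad z_m=x,\qquad d_\Sigma(z_i,x_{\phi(i)})\le K_2:=K_1+7.
\]

\smallskip\noindent\textit{Step 4: correcting the sequence.}
Fix $\lambda\in\Lambda$, and write
\begin{equation}\label{eq:telescope}
f_\lambda(z_{i-1},z_i)=f_\lambda(z_{i-1},x)-f_\lambda(z_i,x)+\delta_i.
\end{equation}
The defect $\delta_i$ is zero for a vertical step, and for a horizontal step at which $\lambda$ was selected. For an idle step it is at most $c$, by \eqref{eq:defect}. Summing over all steps and using \ref{I}, we get
\[
\sum_{i=1}^m\sigma_\lambda(z_{i-1},z_i)\ge b_\lambda-cN_\lambda\ge0.
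\]

Now take an interval $i_0<i\le i_1$ which contains $N'$ steps idle for $\lambda$, and let $W$ be its total allowance. By \eqref{eq:telescope}, \ref{C1} and \eqref{eq:lip},
\begin{align*}
\sum_{i_0<i\le i_1}f_\lambda(z_{i-1},z_i)&\le f_\lambda(z_{i_0},z_{i_1})+cN'\\
&\le f_\lambda(x_{\phi(i_0)},x_{\phi(i_1)})+4MK_2+cN'.
\end{align*}
The corresponding subpath of $\gamma$ has allowance at most $W+14M$. By \ref{II}, its total $\lambda$-slack is at least $(N'-16)M/2$. Therefore
\[
f_\lambda(x_{\phi(i_0)},x_{\phi(i_1)})\le W+22M-N'M/2.
\]
Since $c\le M/2$, the $\lambda$-slacks of $(z_i)$ over the interval sum to at least $-B$, where $B=4MK_2+22M$.

Lemma \ref{lem:lift} now gives a sequence $a_iz_i$ from $1$ to $x$ whose consecutive terms are equal or adjacent in $\Cay(E,\Sigma)$. Equality cannot occur, because $|x|_\Sigma\ge m$. Finally, $\|z_i^{-1}a_iz_i\|=\|a_i\|\le B$, so $d_\Sigma(z_i,a_iz_i)\le B$. Hence the new path has length $m$, and it fellow travels with $\gamma$ with constant $K=B+K_2+7$.
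\end{proof}

\begin{theorem}\label{thm:fftp}
Let $E$ be an extension as in Subsection \ref{subsec:setting}. Then $|x|_\Sigma=\mu(x)$ for all $x\in E$, and $(E,\Sigma)$ has the FFTP.
\end{theorem}

\begin{proof}
Suppose that $|x|_\Sigma=\mu(x)$, and let $s\in\Sigma$. By \eqref{eq:mu}, there is a path from $1$ to $xs$ of length $\mu(x)+1\le\mu(xs)+2$. Proposition \ref{prop:shorten} then gives $|xs|_\Sigma=\mu(xs)$. The formula follows by induction from $x=1$.

Let $\gamma$ be a non-geodesic path, translated to start at $1$. Its shortest non-geodesic initial subpath ends at some $x$ and has length $|x|_\Sigma+1$ or $|x|_\Sigma+2$. Replace this subpath by the geodesic given by Proposition \ref{prop:shorten}. The rest of $\gamma$ is shifted by at most two units of time. The result is a shorter path with the same endpoints which $(K+2)$-fellow travels with $\gamma$.
\end{proof}

\subsection{Consequences}\label{subsec:consequences}
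We now drop the standing assumptions of Subsection \ref{subsec:setting}.

\begin{lemma}\label{lem:finite}
Let $Q$ be a finite normal subgroup of a group $E$. If $E/Q$ has a finite symmetric generating set with the FFTP, then so does $E$.
\end{lemma}

\begin{proof}
Let $\overline\Sigma$ be the given set, and let $\Sigma$ consist of the non-trivial elements in the preimage of $\overline\Sigma\cup\{1\}$. The projection changes distances by at most $1$. A path of positive length in $E/Q$ lifts with any prescribed lifts of its two endpoints.

Let $\gamma$ be a non-geodesic path in $E$. It has length at least $2$. Its projection either has a stationary step or is non-geodesic. In both cases the projection fellow travels with a shorter path, which may have stationary steps. Lift that path with the endpoints of $\gamma$; if it has length zero, use one step. A step of the lift may be stationary. When $Q\neq1$, this is avoided by first passing to the shortest non-geodesic initial subpath of $\gamma$: its projection has at most three stationary steps, and deleting all of them changes the fellow-travelling constant by at most $3$. We obtain a shorter path which fellow travels with $\gamma$ with a uniform constant.
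\end{proof}

\begin{corollary}\label{cor:central}
Let $E$ be a central extension of a hyperbolic group $G$ by a finitely generated abelian group $A$. Then $E$ has a finite symmetric generating set with the FFTP, and hence with all the properties in Theorem \ref{thm:known}(i).
\end{corollary}

\begin{proof}
If $G$ is elementary, the preimage of a cyclic subgroup of finite index is abelian. So $E$ is virtually abelian, and Theorem \ref{thm:known}(ii) applies.

Otherwise, let $A'$ be the preimage of the maximal finite normal subgroup of $G$. The centre of $A'$ has finite index, so $[A',A']$ is finite by Schur's theorem. The torsion elements of $A'$ therefore form a finite characteristic subgroup $Q$, and $A'/Q\cong\ZZ^n$ for some $n$. The group $E$ acts trivially on a finite index subgroup of $A'/Q$, hence on all of it.

Thus $E/Q$ is a central extension by $\ZZ^n$ of the group $E/A'$, which is non-elementary hyperbolic with no non-trivial finite normal subgroup. It has the FFTP by Theorem \ref{thm:fftp} if $n\geq1$, and by Theorem \ref{thm:known}(ii) if $n=0$. Lemma \ref{lem:finite} completes the proof.
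\end{proof}

\begin{corollary}\label{cor:manifolds}
The fundamental group of a closed geometric $3$-manifold has the FFTP for some finite generating set if and only if the geometry is neither Nil nor Sol.
\end{corollary}

\begin{proof}
For the geometries $S^3$, $S^2\times\RR$ and $\mathbb E^3$ the group is virtually abelian, and for $\HH^3$ it is hyperbolic. These cases are covered by Theorem \ref{thm:known}(ii).

For $\HH^2\times\RR$ and $\widetilde{\mathrm{SL}}_2(\RR)$, the group has an infinite cyclic normal subgroup whose quotient is a discrete cocompact group of isometries of $\HH^2$ \cite{Scott}. This quotient is non-elementary hyperbolic. The fixed set of a finite normal subgroup is non-empty, convex and invariant, so it is all of $\HH^2$ and the subgroup is trivial. The action on the cyclic kernel is by $\pm1$. Hence Theorem \ref{thm:fftp} applies.

For Nil and Sol, the Dehn function is respectively cubic and exponential \cite[Chapter 8]{Epstein}. This excludes the FFTP, by Theorem \ref{thm:known}(i).
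\end{proof}

Our results concern specially constructed generating sets, and we make no claim about arbitrary ones. The construction treats the coordinates of the kernel one after another, so it needs each pair $\{\pm\lambda_j\}$ to be invariant. We do not know whether Theorem \ref{thm:fftp} extends to all actions on $\ZZ^n$ with finite image.

\end{document}
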